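\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Ds}{{\cal D}_s}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}
\begin{frontmatter}

\title{The First Mass Correction to Heavy-Quark Diffusion
in the Quark-Gluon Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spatial diffusion coefficient of charm quarks, $\Ds$, is a standard
measure of the coupling strength of the quark-gluon plasma. It is inferred
either from a friction coefficient at zero momentum or from static correlators
in lattice QCD. Both conversions are incomplete at first order in $T/M$, the
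ratio of temperature to quark mass. We derive the full $1/M$ term of the
Euclidean force correlator to all orders in the coupling. If the quark momentum
is the only slow variable, it implies
$2T^2/\Ds=\kappa_E+(T/M)(\kappa_B+\kappa_R)$. Compared with the formula used on
the lattice, the chromomagnetic term $\kappa_B$ is halved, a kinematic factor
$1+5T/2M$ is absent, and there is a recoil coefficient $\kappa_R$, which we
express through static Wilson-line correlators. In an independent calculation we
obtain the mass correction at leading order in the coupling in closed form. With
published lattice input the first two changes lower the charm-quark $\Ds$ by
18--27\%. The recoil term, which is negative in the cases we can solve, remains
to be measured.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}
\label{sec_intro}

Quantum Chromodynamics (QCD) predicts that hadronic matter turns into a
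quark-gluon plasma (QGP) near $T_{\rm pc}\simeq155$\,MeV, and heavy-ion
experiments show that this plasma behaves as a strongly coupled liquid. A heavy
quark (HQ) of mass $M\gg T$ performs a random walk in it~\cite{Svetitsky}, with a
mean squared displacement $6\Ds t$ at late times. The dimensionless number
$2\pi T\Ds$ is widely used to quantify the interaction strength. The review by
He, van Hees and Rapp~\cite{HHR} reports $1.5<2\pi T\Ds<4.5$ for charm near
$T_{\rm pc}$, based on comparisons of transport models with $D$-meson data.
Lattice QCD (lQCD) with dynamical quarks has since found values close to
one~\cite{HotQCD1,HotQCD2,HotQCD3}.

Neither approach computes $\Ds$ from its definition. Transport models use the
friction coefficient $A(p)$ at zero momentum~\cite{HHR,Fu},
\begin{equation}
\Ds\simeq\frac{T}{MA(0)}\ .
\label{old1}
\end{equation}
Lattice studies use the transport coefficient $\kappa_E$ of a chromoelectric
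correlator along a static Wilson line~\cite{CST,CLM}, and include the mass
dependence through~\cite{HotQCD2,HotQCD3}
\begin{equation}
\Ds\simeq\frac{2T^2}{\kappa_E+\frac23\av{v^2}\kappa_B}\,
\frac{\av{p^2}}{3MT}\ ,
\label{old2}
\end{equation}
where $\kappa_B$ is the chromomagnetic analog of $\kappa_E$. Both expressions are
correct for $M\to\infty$. For charm, however, $T/M\simeq0.1$--$0.2$, and the last
factor in Eq.~(\ref{old2}) alone is $1+5T/2M+\dots$

The denominator of Eq.~(\ref{old2}) is due to Bouttefeux and Laine~\cite{BL},
whose analysis is the closest to ours. They noticed that further ``secular''
terms of the same order arise from the displacement of the quark, and set them
aside. Reference~\cite{BDL} used the same denominator and quoted the relation to
$\Ds$ without the last factor. In perturbative QCD, $\kappa_E$ is known at leading
and next-to-leading order~\cite{MT,CM}. For a quark moving at fixed velocity, the
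energy loss~\cite{BT}, the momentum broadening~\cite{MT} and recently the whole
momentum-transfer kernel~\cite{DPS} have been computed at leading order. These
calculations take $M\to\infty$ and do not contain the recoil of the quark. To our
knowledge the complete first mass correction to $\Ds$ has not been given.

Here we derive it. Our nonperturbative result is
\begin{equation}
\frac{2T^2}{\Ds}=\kappa_E+\frac{T}{M}\,(\kappa_B+\kappa_R)+\dots\ ,
\label{main}
\end{equation}
where $\kappa_R$ is the transport coefficient of the static correlator in
Eq.~(\ref{GR}) below. The underlying expansion in Euclidean time is an identity.
Its translation into Eq.~(\ref{main}) is a power-counting argument which rests on
a separation of time scales, stated in Sec.~\ref{ssec_mem}. At leading order (LO)
in the coupling $g$, and for $g^4\ll T/M\ll1$, we find
\begin{equation}
\frac{2T^2}{\Ds}=\Big(1+\frac TM\Big)\kappa_E^{\rm LO}
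+\frac TM\,\kappa_0\Big(N_c\,c_g+\frac{N_f}{2}\,c_q\Big)\ ,
\qquad \kappa_0=\frac{g^4C_FT^3}{18\pi}\ ,
\label{mainLO}
\end{equation}
up to terms of order $(T/M)^{3/2}$, with
\begin{equation}
\begin{split}
c_g&=\frac14\ln\frac{32e^{\gamma_E}M}{\pi^2T}+\frac{13}{6}-\frac{143\pi^2}{720}
\simeq\frac14\ln\frac MT+0.645\ ,\\
c_q&=\frac14\ln\frac{32e^{\gamma_E}M}{\pi^2T}+\frac52-\frac{61\pi^2}{240}
\simeq\frac14\ln\frac MT+0.430\ .
\end{split}
\label{cgcq}
\end{equation}
We do not determine $\kappa_R$ at realistic couplings, and therefore do not
arrive at a final lattice value for charm.

The paper proceeds from interactions to transport coefficients and then to data.
In Sec.~\ref{sec_int} we calculate the force on a quark of finite mass, first in
perturbation theory (Sec.~\ref{ssec_pert}), then nonperturbatively
(Sec.~\ref{ssec_eucl}), and compare the two (Sec.~\ref{ssec_check}).
Section~\ref{sec_trans} relates these results to $\Ds$, in kinetic theory
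(Sec.~\ref{ssec_kin}) and beyond it (Sec.~\ref{ssec_mem}). The consequences for
lQCD and for transport models are discussed in Sec.~\ref{sec_pheno}, and we
conclude in Sec.~\ref{sec_sum}.

\section{Heavy-Quark Interactions at Finite Mass}
\label{sec_int}

The quantity that controls $\Ds$ will turn out to be the mean squared momentum
transfer to a quark in equilibrium. If collisions
$\bv p\to\bv p-\bv k$ occur at a rate $w(\bv p,\bv k)$, it is
\begin{equation}
\bk=\frac13\Big\langle\int d^3k\;w(\bv p,\bv k)\,k^2\Big\rangle\ ,
\label{kbar}
\end{equation}
where the brackets denote an average with weight $e^{-E_p/T}$ and
$E_p=\sqrt{M^2+p^2}$. We evaluate $\bk$ at weak coupling in
Sec.~\ref{ssec_pert}. In Sec.~\ref{ssec_eucl} we construct the Euclidean
correlator that replaces it at arbitrary coupling, and Sec.~\ref{ssec_check}
contains tests of both calculations.

\subsection{Perturbative QCD}
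\label{ssec_pert}

We take $g\to0$ at fixed $T/M$ and expand in $T/M$ afterwards. The relevant
processes are then elastic collisions $p+q\to p'+q'$ with thermal gluons and
$N_f$ flavors of massless quarks. As in Refs.~\cite{BT,MT}, we divide the
momentum transfer at a scale $m_D\ll k_*\ll T$, where
$m_D^2=g^2T^2(N_c+N_f/2)/3$.

The recoil is most easily retained in the symmetric variables
\begin{equation}
P=\frac{p+p'}2\ ,\quad L=\frac{q+q'}2\ ,\quad
K=p-p'=(\omega,\bv k)\ ,\quad Q^2=k^2-\omega^2\ .
\end{equation}
They satisfy $P\cdot K=L\cdot K=0$, $P^2=M^2+Q^2/4$ and $L^2=Q^2/4$. With
$\bv v=\bv P/P^0$ and $\ell=L^0\ge k/2$, one has $\omega=\bv v\cdot\bv k$ exactly.
The statistical factors combine into
\begin{equation}
e^{-E_p/T}n(q)[1\pm n(q')]=e^{-P^0/T}S_\pm\ ,\qquad
S_\pm=\frac{1}{2\,[\cosh(\ell/T)\mp\cosh(\omega/2T)]}\ ,
\end{equation}
with upper signs for gluons. The phase space of the light partons is
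$(8\pi k)^{-1}\int d\ell\int d\varphi/2\pi$, where $\varphi$ is the azimuth of
$\bv L$ around $\bv k$. For the heavy quark we have $d^3p\,d^3p'=d^3P\,d^3k$.
Up to $O(1/M^2)$ we may set $P^0=E_P+k^2/8M$ in the exponent, and
$E_pE_{p'}=P_0^2=M^2/(1-v^2)$ elsewhere. Hence
\begin{equation}
\bk=\frac13\Big\langle\int\!\frac{d^3k}{(2\pi)^3}\,k^2\,e^{-k^2/8MT}\,
W(\bv k,\bv v)\Big\rangle\ ,
\label{kW}
\end{equation}
where the thermal average is now over $\bv P$, and for $k>k_*$
\begin{equation}
W=\frac{1}{32\pi kP_0^2}\int_{k/2}^\infty d\ell\int\frac{d\varphi}{2\pi}
\Big[|{\cal M}_g|^2S_++|{\cal M}_q|^2S_-\Big]\ .
\end{equation}

The tree-level matrix elements~\cite{Combridge}, averaged over the initial HQ
state and summed over everything else, can be written as
\begin{align}
|{\cal M}_q|^2&=4N_fC_Fg^4\,\frac{\tilde s^2+\tilde u^2-2M^2Q^2}{Q^4}\ ,\\
|{\cal M}_g|^2&=4C_Fg^4\Big(C_F+N_c\frac{\tilde s\tilde u}{Q^4}\Big)
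\Big[2+\frac{Q^4-4M^2Q^2}{\tilde s\tilde u}
+\frac{4M^4Q^4}{(\tilde s\tilde u)^2}\Big]\ .
\end{align}
Here $\tilde s=s-M^2=2\nu+Q^2/2$, $\tilde u=M^2-u=2\nu-Q^2/2$ and
$\nu=P\cdot L\sim MT$. Both expressions are symmetric in $\tilde s$ and
$\tilde u$. We can therefore set $\tilde s=\tilde u=2\nu$ and neglect $Q^4$
against $\nu^2$, with a relative error $O(T^2/M^2)$. Let
\begin{equation}
x=\frac\omega k\ ,\qquad y=\frac{k}{2\ell}\ ,\qquad
\lambda^2=\frac{v^2-x^2}{1-x^2}\ ,\qquad r=1-\lambda\sqrt{1-y^2}\cos\varphi\ .
\end{equation}
The components of $\bv L$ along and across $\bv k$ are $x\ell$ and
$\ell\sqrt{(1-x^2)(1-y^2)}$, so that $\nu=P^0\ell(1-x^2)r$. Using
$1-v^2=(1-x^2)(1-\lambda^2)$, we obtain
\begin{equation}
W=\frac{C_Fg^4}{\pi k^5}\int_{k/2}^\infty d\ell\,\ell^2
\big[N_ch_gS_++N_fh_qS_-\big]\ ,
\end{equation}
where $h_q$ and $h_g$ are the azimuthal averages of $r^2-y^2(1-\lambda^2)$ and of
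$r^2-2y^2(1-\lambda^2)+2y^4(1-\lambda^2)^2/r^2$, respectively. To order
$\lambda^2$,
\begin{equation}
\begin{split}
h_q&=1-y^2+\tfrac12\lambda^2(1+y^2)\ ,\\
h_g&=1-2y^2+2y^4+\tfrac12\lambda^2(1+3y^2-2y^4-6y^6)\ .
\end{split}
\label{h}
\end{equation}
The hard part of Eq.~(\ref{kW}) becomes
\begin{equation}
\bk_{\rm hard}=\frac{C_Fg^4}{6\pi^3}\int d\ell\,\ell^2
\int_{k_*/2\ell}^1\frac{dy}{y}\,e^{-y^2\ell^2/2MT}
\big\langle N_ch_gS_++N_fh_qS_-\big\rangle\ .
\label{hard}
\end{equation}

At leading order $\av{x^2}=T/M$ and $\av{\lambda^2}=2T/M$, so there are two kinds
of mass correction. We call the $\lambda^2$ terms of Eq.~(\ref{h}) magnetic. The
recoil terms come from the exponential in Eq.~(\ref{hard}) and from the
$\omega$ dependence of $S_\pm$. With $s_\pm=n(\ell)[1\pm n(\ell)]$ one has
$S_\pm=s_\pm\pm s_\pm^2\,\omega^2/4T^2+\dots$, and the recoil terms amount to the
replacement
\begin{equation}
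s_\pm\ \to\ s_\pm+\frac TM\,\frac{y^2\ell^2}{T^2}
\Big(\pm s_\pm^2-\frac{s_\pm}2\Big)\ .
\end{equation}
Their $y$ integrals are $\int_0^1dy\,y\,h|_{\lambda=0}=1/3$ for gluons and $1/4$
for quarks.

For the $\ell$ integrals we set $T=1$ and define
$I^\pm_n=\int d\ell\,\ell^ns_\pm$. Then $I^+_n=\Gamma(n+1)\zeta(n)$ and
$I^-_n=(1-2^{1-n})I^+_n$. The identity $\pm6s_\pm^2=s_\pm''-s_\pm$ gives
\begin{equation}
\int d\ell\,\ell^4\Big(\pm s_\pm^2-\frac{s_\pm}{2}\Big)
=2I_2^\pm-\frac23I_4^\pm\ ,\qquad
\frac{I_4^+}{I_2^+}=\frac{4\pi^2}5\ ,\quad
\frac{I_4^-}{I_2^-}=\frac{7\pi^2}5\ .
\end{equation}
Differentiating $I_n^\pm$ at $n=2$ shows that the average of $\ln(2\ell/k_*)$
with weight $\ell^2s_\pm$ is $\Lambda$ for gluons and $\Lambda+\ln2$ for quarks,
where
\begin{equation}
\Lambda=\ln\frac{2T}{k_*}+\xi+1\ ,\qquad
\xi=\frac12-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\simeq-0.647\ .
\end{equation}
This yields the first two columns of Tab.~\ref{tab_LO}.

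For $k<k_*$ the exponential in Eq.~(\ref{kW}) equals one at this order, and the
hard-thermal-loop propagators give~\cite{BT,MT}
\begin{equation}
W=\frac{\pi g^2C_Fm_D^2T}{k}\Big[\frac{1}{|k^2+\Pi_L|^2}
+\frac{\lambda^2/2}{|k^2+\Pi_T|^2}\Big]\ ,
\label{soft}
\end{equation}
\begin{equation}
\Pi_L=m_D^2\Big[1-\frac x2\ln\frac{1+x}{1-x}+\frac{i\pi x}2\Big]\ ,\qquad
\Pi_T=\frac12\Big[\frac{m_D^2}{1-x^2}-\Pi_L\Big]\ .
\end{equation}
Our $\Pi_T$ is the usual transverse selfenergy divided by $1-x^2$. The radial
integral is elementary. With $\theta=\arg\Pi$ and large $k_*$,
\begin{equation}
J(\Pi)=\int_0^{k_*}\frac{k^3dk}{|k^2+\Pi|^2}
=\ln k_*-\frac12\ln|\Pi|-\frac12\theta\cot\theta\ .
\end{equation}
At small $x$ we have $\Pi_L\simeq m_D^2(1-x^2+i\pi x/2)$ and
$\Pi_T\simeq m_D^2(x^2-i\pi x/4)$, so that
\begin{equation}
\begin{split}
J(\Pi_L)&=\ln\frac{k_*}{m_D}-\frac12+\Big(\frac12-\frac{\pi^2}{48}\Big)x^2
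+O(x^4)\ ,\\
J(\Pi_T)&=\ln\frac{k_*}{m_D}-\frac12\ln\frac{\pi|x|}4+O(|x|)\ .
\end{split}
\end{equation}
The soft part is
$\bk_{\rm soft}=\kappa_0(N_c+N_f/2)\av{J(\Pi_L)+\frac12\lambda^2J(\Pi_T)}$. At
leading order $x$ is Gaussian and independent of $\lambda$, with
$\av{\ln|x|}=\frac12[\ln(T/2M)-\gamma_E]$. This yields the last column of
Tab.~\ref{tab_LO}. The $O(|x|)$ term leaves an error of order $(T/M)^{3/2}$.
Magnetic exchange is cut off by Landau damping at $k\sim m_D\sqrt v$, which lies
above the nonperturbative scale $g^2T$ if $T/M\gg g^4$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccc}
\hline
 & hard gluons & hard quarks & soft\\
\hline
static & $\Lambda-\frac12$ & $\Lambda+\ln2-\frac12$
 & $\ln\frac{k_*}{m_D}-\frac12$\\
magnetic & $\Lambda$ & $\Lambda+\ln2+\frac12$
 & $\ln\frac{k_*}{m_D}+\frac14\ln\frac{32e^{\gamma_E}M}{\pi^2T}$\\
recoil & $\frac23-\frac{8\pi^2}{45}$ & $\frac12-\frac{7\pi^2}{30}$
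 & $\frac12-\frac{\pi^2}{48}$\\
\hline
\end{tabular}
\caption{Contributions to $\bk/\kappa_0$. The columns are to be multiplied by
$N_c$, $N_f/2$ and $N_c+N_f/2$, respectively, and the last two rows by $T/M$.}
\label{tab_LO}
\end{table}

The scale $k_*$ cancels in each row. The first row reproduces the known static
result~\cite{MT,CM},
\begin{equation}
\kappa_E^{\rm LO}=\kappa_0\Big[N_c\Big(\ln\frac{2T}{m_D}+\xi\Big)
+\frac{N_f}2\Big(\ln\frac{4T}{m_D}+\xi\Big)\Big]\ ,
\end{equation}
and the sum of all three rows is the right-hand side of Eq.~(\ref{mainLO}).

\subsection{Euclidean Force Correlator}
\label{ssec_eucl}

At arbitrary coupling there is no collision rate, and we consider instead the
correlator of the force in imaginary time, $0<\tau<\beta=1/T$,
\begin{equation}
G_F(\tau)=\tfrac13\av{F_i(\tau)F_i(0)}\ ,\qquad
F_i=i\,\frac{d\hat p_i}{d\tau}\ ,\qquad \hat p_i=-iD_i\ .
\end{equation}
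We expand it in a given smooth gauge field and average over the field afterwards.
A regulator that respects gauge, translation and rotation invariance is
understood. In temporal gauge,
\begin{equation}
\partial_\tau\hat p_i=-i\cE_i\ ,\qquad
[\hat p_i,\hat p_j]=i\epsilon_{ijk}\cB_k\ ,\qquad
[\hat p_j,O]=-iD_jO\ ,
\label{comm}
\end{equation}
where the fields include a factor $g$, and $\cE$ is the continuation of the
real-time electric field. Differentiating the second relation gives the Bianchi
identity in the form
\begin{equation}
\epsilon_{ijk}D_j\cE_i=i\,\partial_\tau\cB_k\ .
\label{bianchi}
\end{equation}
We write $\pl{O_1(\tau_1)\cdots O_n(\tau_n)}$ for the expectation value of a
static Polyakov loop with these insertions placed along it in time order, divided
by that of the plain loop. The usual correlators are
$G_E=\frac13\pl{\cE_i(\tau)\cE_i(0)}$ and $G_B=\frac13\pl{\cB_i(\tau)\cB_i(0)}$.

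The quark is described by the nonrelativistic Hamiltonian~\cite{CL},
$H=\hat p^2/2M-\hat p^4/8M^3+\dots$ We evaluate the trace over its position with
plane waves, following Nepomechie~\cite{Nepomechie}. This shifts
$\hat{\bv p}\to\bv p+\hat{\bv p}$, where the number $\bv p$ has the Gaussian weight
$e^{-\beta p^2/2M}$ and thus counts as $\sqrt{MT}$.

Only the first term of $H$ matters at order $1/M$. The quartic term enters at
this order only through the number $p^4/8M^3$, which cancels against the
normalization because the static correlator does not depend on $\bv p$. The
chromomagnetic spin term drops out of the spin trace unless it occurs twice. All
other operators are of order $M^{-3/2}$ or smaller. The force is therefore
\begin{equation}
F_i=\cE_i+\frac1{2M}\epsilon_{ijk}\{\hat p_j,\cB_k\}\ .
\end{equation}
We expand the time-ordered exponential of
$-\int d\sigma\,(\bv p\cdot\hat{\bv p}/M+\hat p^2/2M)$ and use
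$\av{p_ip_j}=MT\delta_{ij}$. Terms odd in $\bv p$ vanish, and we obtain
$G_F=G_E+G_1/M+O(1/M^2)$ with
\begin{equation}
\begin{split}
G_1={}&2TG_B+\tfrac13\epsilon_{ijk}\pl{\cE_i(\tau)\,\delta\hat p_j(0)\cB_k(0)
+\delta\hat p_j(\tau)\cB_k(\tau)\,\cE_i(0)}\\
&-\tfrac16\big[\pl{X\,\cE_i(\tau)\cE_i(0)}-\pl{X}\pl{\cE_i(\tau)\cE_i(0)}\big]\ .
\end{split}
\label{G1}
\end{equation}
Operators at equal times are symmetrized, and
\begin{equation}
\delta\hat p_j(\tau)=T\!\int_0^\beta\! d\sigma\,
[\hat p_j(\tau)-\hat p_j(\sigma)]\ ,\quad
X=\frac T2\int_0^\beta\! d\sigma\!\int_0^\beta\! d\sigma'\,
[\hat{\bv p}(\sigma)-\hat{\bv p}(\sigma')]^2\ .
\label{X}
\end{equation}
The first term of Eq.~(\ref{G1}) is the one kept in Ref.~\cite{BL}. The others
contain the secular terms, which we now convert into field strengths.

Inside a time-ordered product, $\hat p_j(\sigma)$ depends on $\sigma$ for two
reasons. The gauge field changes, and the product jumps by a commutator whenever
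$\sigma$ passes another insertion at time $\tau_a$. By Eq.~(\ref{comm}),
\begin{equation}
\partial_\sigma\hat p_j(\sigma)\ \to\ -i\nabla_j(\sigma)\ ,\qquad
\nabla_j(\sigma)=\cE_j(\sigma)+\sum_a\delta(\sigma-\tau_a)\,D_j^{(a)}\ ,
\end{equation}
where $D_j^{(a)}$ acts on the insertion at $\tau_a$. The integral of $\nabla_j$
over the whole loop is the derivative of the loop with respect to its position.
Translation invariance thus gives the Ward identity
\begin{equation}
\int_0^\beta d\sigma\,\pl{\nabla_j(\sigma)\cdots}=0
\label{ward}
\end{equation}
for any set of covariant field insertions.

It is convenient to introduce the periodic function familiar from worldline
perturbation theory~\cite{Strassler},
\begin{equation}
\Delta(\sigma)=\frac{|\sigma|(\beta-|\sigma|)}{2\beta}\ ,\qquad
\Delta''(\sigma)=\delta(\sigma)-T\ ,\qquad \Delta(0)=\Delta'(0)=0\ ,
\end{equation}
where $\Delta'(0)$ means the symmetric limit. We write each difference in
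Eq.~(\ref{X}) as an integral of $-i\nabla_j$. In $\delta\hat p_j(\tau)$, the weight
of $-i\nabla_j(\sigma)$ is then $\Delta'(\tau-\sigma)$ plus a term independent of
$\sigma$. In $X$, the weight of $-\nabla_j(\sigma)\nabla_j(\sigma')$ is
\begin{equation}
\min(\sigma,\sigma')-T\sigma\sigma'
=\Delta(\sigma)+\Delta(\sigma')-\Delta(\sigma-\sigma')\ .
\end{equation}
Weights that do not depend on one of the integration variables drop out by
Eq.~(\ref{ward}). We are left with
\begin{equation}
\begin{split}
\delta\hat p_j(\tau)&\to-i\int d\sigma\,\Delta'(\tau-\sigma)\nabla_j(\sigma)\ ,\\
X&\to\int d\sigma\,d\sigma'\,\Delta(\sigma-\sigma')
\nabla_j(\sigma)\nabla_j(\sigma')\ .
\end{split}
\end{equation}
Terms in which two derivatives act at the same time have zero weight.

Consider first the terms of Eq.~(\ref{G1}) with only two field strengths. In the
electric-magnetic cross term, $\nabla_j$ acts on $\cE_i$, and Eq.~(\ref{bianchi})
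turns the result into $-2\Delta'G_B'$. The term with $X$ gives
$-\frac13\Delta(\tau)\pl{D_j\cE_i(\tau)D_j\cE_i(0)}$. Applying
Eq.~(\ref{bianchi}) at both times shows that
\begin{equation}
\pl{D_j\cE_i(\tau)D_j\cE_i(0)}=3G_B''(\tau)+\pl{D_j\cE_i(\tau)D_i\cE_j(0)}\ .
\end{equation}
For $0<\tau<\beta$, the terms fixed by $G_B$ therefore add up to
\begin{equation}
2TG_B-2\Delta'G_B'-\Delta G_B''=TG_B-(\Delta\,G_B)''\ .
\label{half}
\end{equation}
Half of the magnetic term of Ref.~\cite{BL} has been absorbed into a total second
derivative.

In the remaining terms we separate connected averages (ordinary cumulants,
denoted by a subscript $c$) from factorized ones. By isotropy,
$\pl{\cE_i}=\pl{\cB_i}=0$ and $\pl{D_j\cE_i}=e_0\delta_{ij}$ with a constant $e_0$.
The factorized parts then sum to the convolution
$G_{\rm fac}=-\hat G*\Delta*\hat G$, where $\hat G=G_E+e_0\delta(\tau)$. For any
correlator $G_\alpha$ and $\omega_n=2\pi nT$ define
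\begin{equation}
\Sigma_\alpha(\omega_n)=\int_0^\beta d\tau\,(1-\cos\omega_n\tau)\,
G_\alpha(\tau)\ .
\label{Sigma}
\end{equation}
Equation~(\ref{ward}) implies $\int d\tau\,\hat G=0$, so the Fourier coefficients
of $\hat G$ are $-\Sigma_E$. Those of $\Delta$ are $-1/\omega_n^2$ for $n\ne0$.
Hence
\begin{equation}
\Sigma_{\rm fac}(\omega_n)=-\Sigma_E^2(\omega_n)/\omega_n^2\ .
\label{fac}
\end{equation}
Altogether we have shown that $G_F=G+G_{\rm fac}/M+O(1/M^2)$, with
\begin{equation}
G=G_E+\frac TM\Big[G_B+G_R-\beta\,(\Delta\,G_B)''\Big]
\label{G}
\end{equation}
and the recoil correlator
\begin{equation}
\begin{split}
3T\,G_R(\tau)={}&-\Delta(\tau)\,\pl{D_j\cE_i(\tau)\,D_i\cE_j(0)}_c\\
&-\int d\sigma\,\Delta(\tau-\sigma)\,
 \pl{\cE_j(\sigma)\,D_j\cE_i(\tau)\,\cE_i(0)}_c\\
&-\int d\sigma\,\Delta(\sigma)\,
 \pl{\cE_j(\sigma)\,\cE_i(\tau)\,D_j\cE_i(0)}_c\\
&-i\epsilon_{ijk}\int d\sigma\,\Delta'(\tau-\sigma)\,
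 \pl{\cE_j(\sigma)\,\cB_k(\tau)\,\cE_i(0)}_c\\
&+i\epsilon_{ijk}\int d\sigma\,\Delta'(\sigma)\,
 \pl{\cE_j(\sigma)\,\cE_i(\tau)\,\cB_k(0)}_c\\
&-\frac12\int d\sigma\,d\sigma'\,\Delta(\sigma-\sigma')\,
 \pl{\cE_j(\sigma)\,\cE_j(\sigma')\,\cE_i(\tau)\,\cE_i(0)}_c\ .
\end{split}
\label{GR}
\end{equation}
No expansion in the coupling has been made. All insertions lie on a single static
Polyakov loop, and all weights are bounded.

To pass to real frequencies we write
\begin{equation}
G_\alpha(\tau)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,
\cG_\alpha(\omega)\,e^{-\omega(\tau-\beta/2)}\ ,\qquad
\cG_\alpha=\frac{\rho_\alpha(\omega)}{\sinh(\beta\omega/2)}\ ,
\end{equation}
so that the usual transport coefficient is $\kappa_\alpha=\cG_\alpha(0)$. Since
$\beta\Delta=\beta^2/8-(\tau-\beta/2)^2/2$, multiplication by $\beta\Delta$ acts on
$\cG$ as $\beta^2/8-\partial_\omega^2/2$. Equation~(\ref{G}) becomes
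\begin{equation}
\cG=\cG_E+\frac TM\Big[\cG_B+\cG_R
-\omega^2\Big(\frac{\beta^2}8-\frac{\partial_\omega^2}2\Big)\cG_B\Big]\ .
\end{equation}
If the spectral functions are smooth at $\omega=0$, the last term vanishes there
and
\begin{equation}
\cG(0)=\kappa_E+\frac TM(\kappa_B+\kappa_R)\ .
\label{G0}
\end{equation}

\subsection{Comparison and Solvable Cases}
\label{ssec_check}

The two calculations are independent, and they can be compared in several ways.

First, take an Abelian medium with Gaussian field fluctuations. Let
$\cG_L(\omega,k)$ and $\cG_T(\omega,k)$ describe the Coulomb and transverse
potentials. Only the first line of Eq.~(\ref{GR}) survives, and we find
\begin{equation}
\kappa_B=\frac23\int\!\frac{d^3k}{(2\pi)^3}\,k^2\cG_T\ ,\qquad
\kappa_R=-\frac13\int\!\frac{d^3k}{(2\pi)^3}\,k^4
\Big(\frac{\beta^2}8-\frac{\partial_\omega^2}2\Big)\cG_L\ ,
\label{gauss}
\end{equation}
both at $\omega=0$. On the other hand, the golden rule gives Eq.~(\ref{kW}) with
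$W=\cG_L+(v^2-x^2)\cG_T$ at $\omega=\bv v\cdot\bv k$. Inserting
$\av{\omega^2}=k^2T/M$ and $\av{v^2-x^2}=2T/M$ reproduces Eqs.~(\ref{G0}) and
(\ref{gauss}) term by term.

Second, take a classical gas of nonrelativistic particles of mass $m$ that
scatter through a potential $V(k)$ in Born approximation. Then
\begin{equation}
\cG_L\propto|V(k)|^2\,\frac{\sqrt m}{k}
\exp\Big(-\frac{m\omega^2}{2Tk^2}-\frac{k^2}{8mT}\Big)\ ,
\end{equation}
and Eq.~(\ref{gauss}) gives
\begin{equation}
\kappa_R=-\Big(\frac m{2T}+\frac{\overline{k^2}}{8T^2}\Big)\kappa_E\ ,
\label{gas}
\end{equation}
where the bar denotes an average over the integrand of $\kappa_E$. To first order
this replaces $m$ in $\kappa_E$ by the reduced mass $mM/(m+M)$, as Galilean
invariance requires. Equation~(\ref{old2}) has no term that could produce this
effect.

Third, in QCD the range $m_D\ll k\ll T$ contributes equally to $\kappa_E$ and
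$\kappa_B$. The leading-logarithmic coefficients of Ref.~\cite{MT} are, at small
velocity, $\kappa_L=\kappa_E(1+v^2/5)$ and $\kappa_T=\kappa_E(1+2v^2/5)$. Their
average is $(\kappa_L+2\kappa_T)/3=\kappa_E(1+v^2/3)$. This agrees with
Eq.~(\ref{G0}), whereas the denominator of Eq.~(\ref{old2}) would require
$1+2v^2/3$.

Finally, we can compare the constants under the logarithm. Reference~\cite{BL}
computed $\kappa_B$ without resummation at a small frequency $\omega$, with the
result
\begin{equation}
\frac{\kappa_B}{\kappa_0}=N_c\Big[\ln\frac T\omega+\xi+\frac12\Big]
+\frac{N_f}2\Big[\ln\frac{2T}\omega+\xi+1\Big]\ .
\label{BLkB}
\end{equation}
The soft part of this expression comes from one insertion of the transverse
selfenergy. At Euclidean frequency $\Omega\ll k_*$ it involves
\begin{equation}
\int_0^{k_*}dk\Big[\frac{\Omega k\arctan(k/\Omega)}{k^2+\Omega^2}
-\frac{\Omega^2k^2}{(k^2+\Omega^2)^2}\Big]
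=\frac{\pi\Omega}2\Big[\ln\frac{k_*}{2\Omega}-\frac12\Big]\ .
\end{equation}
Adding $\ln(k_*/2\omega)-\frac12$ to the two hard magnetic entries of
Tab.~\ref{tab_LO} gives exactly the two brackets of Eq.~(\ref{BLkB}). The hard
magnetic terms of Sec.~\ref{ssec_pert} thus equal the hard part of
$(T/M)\kappa_B$, for gluons as well as quarks. The recoil row is then the
contribution of the scales $T$ and $m_D$ to $\kappa_R$,
\begin{equation}
\kappa_R^{\rm pert}=\kappa_0\Big[N_c\Big(\frac76-\frac{143\pi^2}{720}\Big)
+\frac{N_f}2\Big(1-\frac{61\pi^2}{240}\Big)\Big]
\simeq-\kappa_0\,(0.79N_c+0.75N_f)\ .
\label{kRpert}
\end{equation}

\section{Transport Coefficients}
\label{sec_trans}

It remains to connect the momentum transfer to the motion in space. We do this
with standard tools, the variational method of kinetic theory~\cite{CC} in
Sec.~\ref{ssec_kin} and Mori's projection method~\cite{Mori} in
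Sec.~\ref{ssec_mem}. The first completes the derivation of Eq.~(\ref{mainLO}),
and the second that of Eq.~(\ref{main}).

\subsection{Kinetic Theory}
\label{ssec_kin}

The collision operator
$({\cal C}\phi)(\bv p)=\int d^3k\,w(\bv p,\bv k)[\phi(\bv p)-\phi(\bv p-\bv k)]$
is symmetric and positive by detailed balance,
\begin{equation}
\av{\phi\,{\cal C}\phi}=\frac12\Big\langle\int d^3k\;w(\bv p,\bv k)\,
[\phi(\bv p)-\phi(\bv p-\bv k)]^2\Big\rangle\ .
\end{equation}
The Kubo formula reads $\Ds=\frac13\av{\bv v\cdot{\cal C}^{-1}\bv v}$ with
$\bv v=\bv p/E_p$, and the friction coefficient is defined by
${\cal C}\bv p=A(p)\bv p$. Choosing $\phi=p_i$ gives $\av{Ap^2}=3\bk/2$.

Now write $\bv v=(2T/\bk)\,{\cal C}\bv p+\bv R$. Equipartition,
$\av{\bv p\cdot\bv v}=3T$, implies $\av{\bv p\cdot\bv R}=0$. The cross term in the
Kubo formula therefore vanishes, and for any mass
\begin{equation}
\Ds=\frac{2T^2}{\bk}+\frac13\av{\bv R\cdot{\cal C}^{-1}\bv R}\ ,\qquad
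\bv R=\Big[\frac1{E_p}-\frac{2TA(p)}{\bk}\Big]\bv p\ .
\label{CE}
\end{equation}
The first term is the first Chapman--Enskog approximation, and the second is
non-negative. Over thermal momenta, $E_p$ and $A(p)$ vary by a relative amount
$T/M$, times a logarithm in the case of Sec.~\ref{ssec_pert}. Since
$\av{\bv p\cdot\bv R}=0$, the vector $\bv R$ is smaller than $\bv v$ by the same
factor. The relaxation rates in ${\cal C}$ are of order $\eta=\kappa_E/2MT$, so the
second term is a relative correction of order $T^2/M^2$, up to logarithms.
Together with Tab.~\ref{tab_LO}, this establishes Eq.~(\ref{mainLO}).

No factor $\av{p^2}/3MT$ appears in Eq.~(\ref{CE}). An exactly solvable example
makes the point. The relativistic Langevin process with constant
$\kappa$~\cite{DMR} is
\begin{equation}
d\bv p=-\frac{\kappa}{2T}\,\bv v\,dt+\sqrt\kappa\,d\bv W\ ,
\end{equation}
where $\bv W$ is a Wiener process. Integration gives the displacement
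$\delta\bv x=(2T/\kappa)(\sqrt\kappa\,\bv W-\delta\bv p)$. The variance of
$\delta\bv p$ stays bounded, so $\Ds=2T^2/\kappa$ for every $M$. The extra factor
arises if the mean relaxation rate $\bar\eta=3\kappa/2\av{p^2}$ is combined with
the nonrelativistic relation $\Ds=T/M\bar\eta$. The weight of the momentum mode in
the velocity correlator, however, is $3T^2/\av{p^2}$ rather than $T/M$, and
$\av{p^2}$ cancels.

\subsection{Memory Function}
\label{ssec_mem}

Beyond kinetic theory we use the Kubo product
$(Y|Z)=\frac T3\int_0^\beta d\tau\av{Y_i(\tau)Z_i(0)}$ and the relaxation functions
$C_Y(z)=\int_0^\infty dt\,e^{izt}(Y(t)|Y)$, in terms of which $\Ds=C_v(0)$. The
susceptibility is $\chi=(\hat p|\hat p)=MT[1+O(T/M)]$.

Equipartition has the exact counterpart $(v|\hat p)=T$. Indeed, adding
$\boldsymbol\epsilon\cdot\bv v$ to $H$ amounts, at first order, to the unitary
shift $\hat{\bv p}\to\hat{\bv p}+\boldsymbol\epsilon$. This changes
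$\av{\hat{\bv p}}$ by $-\boldsymbol\epsilon$, while linear response gives
$-\beta(v|\hat p)\boldsymbol\epsilon$.

Projecting on $\hat p$ yields the exact expressions~\cite{Mori}
\begin{equation}
C_p(z)=\frac{\chi^2}{\cK(z)-iz\chi}\ ,\qquad
C_v(z)=\frac{[T+a(z)]^2}{\cK(z)-iz\chi}+b(z)\ .
\label{mori}
\end{equation}
Here $\cK$, $a$ and $b$ are the $F$--$F$, $v_\perp$--$F$ and $v_\perp$--$v_\perp$
relaxation functions evolved with the projected Liouville operator, and
$v_\perp=v-(T/\chi)\hat p$.

The memory function $\cK$ is fixed by Euclidean data. At $\omega_n>0$ the
Matsubara correlator of $\hat p$ is $\beta[\chi-\omega_nC_p(i\omega_n)]$. Since
$G_F$ is the second $\tau$ derivative of that correlator, two partial
integrations in Eq.~(\ref{Sigma}) give
\begin{equation}
\Sigma_F=\frac{\Sigma}{1+T\Sigma/\chi\omega_n^2}
=\Sigma-\frac{\Sigma^2}{M\omega_n^2}+O(1/M^2)\ ,\qquad
\Sigma\equiv\beta\omega_n\cK(i\omega_n)\ .
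\end{equation}
The second term is precisely the factorized contribution, Eq.~(\ref{fac}).
Through order $1/M$, therefore, $\Sigma$ is the transform (\ref{Sigma}) of the
connected correlator $G$ of Eq.~(\ref{G}). By analytic continuation,
\begin{equation}
2\,{\rm Re}\,\cK(\omega)=\frac{2T\rho(\omega)}{\omega}\ ,
\label{Krho}
\end{equation}
where $\rho$ is the spectral function of $G$. This holds at fixed $\omega$ as
$M\to\infty$, that is, for $\omega\gg\eta$.

To reach $\omega=0$ we make the following assumption. {\em The functions of the HQ
momentum are the only variables that relax on the time scale $1/\eta$, and the
static spectral functions are smooth near $\omega=0$.} An assumption of this kind
is needed for any expansion of $\Ds$ in powers of $T/M$, including
Eq.~(\ref{old2}). It leaves out hydrodynamic long-time tails~\cite{KY}, which are
nonanalytic at small frequency and are suppressed at weak coupling or large $N_c$.
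At weak coupling it also requires $T/M\ll g^4$, because the magnetic fields at the
scale $g^2T$ evolve slowly. The logarithm in Eq.~(\ref{cgcq}) belongs to the
opposite regime.

Under this assumption, the slow variables left after the projection are the
polynomials in $\hat p$ of third and higher degree, with relaxation rates of order
$\eta$. The velocity couples to them through the term $-\hat p^2\hat{\bv p}/2M^3$,
and the force through the momentum dependence of the friction. Both couplings have
relative size $T/M$, as for $\bv R$ in Sec.~\ref{ssec_kin}. The slow parts of
$a/T$, $b/\Ds$ and $\cK/\kappa_E$ are bilinear in these couplings and hence of
order $T^2/M^2$. The fast parts of $a$ and $b$ are limited by the norm of
$v_\perp$, which is of order $(T/M)^{3/2}$.

To first order we thus have $\Ds=T^2/\cK(0)$, and $\cK(0)$ equals the
low-frequency limit of Eq.~(\ref{Krho}). This gives $2T^2/\Ds=\cG(0)$, which by
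Eq.~(\ref{G0}) is Eq.~(\ref{main}). The susceptibility $\chi$, which carries the
factor $\av{p^2}/3MT$, has dropped out of Eq.~(\ref{mori}) at $z=0$.

\section{Phenomenology}
\label{sec_pheno}

We now return to the two conversions quoted in the introduction. Lattice results
are considered in Sec.~\ref{ssec_lat} and transport models in
Sec.~\ref{ssec_mod}.

\subsection{Lattice QCD}
\label{ssec_lat}

Expanded to first order, Eq.~(\ref{old2}) reads
\begin{equation}
\frac{2T^2}{\Ds}\simeq\kappa_E+\frac TM\Big(2\kappa_B-\frac52\kappa_E\Big)\ .
\label{old3}
\end{equation}
Lattice calculations find $\kappa_B\simeq\kappa_E$, so the two terms in the
bracket nearly cancel. The weak mass dependence reported in Ref.~\cite{HotQCD2}
reflects this cancellation. According to Eq.~(\ref{main}) the bracket should be
$\kappa_B+\kappa_R$ instead.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
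\begin{tabular}{cccccc}
\hline
 & & & \multicolumn{3}{c}{$2\pi T\Ds$}\\
$T$ [MeV] & $\kappa_E/T^3$ & $\kappa_B/T^3$ & static & Eq.~(\ref{old3})
 & Eq.~(\ref{main}), $\kappa_R=0$\\
\hline
195 & 11.0(2.5) & $10.42^{+2.66}_{-3.61}$ & 1.14 & 1.24 & 1.02\\
220 & 8.4(2.4) & $8.78^{+2.20}_{-3.21}$ & 1.50 & 1.59 & 1.30\\
251 & 6.9(2.2) & $7.18^{+1.94}_{-2.90}$ & 1.82 & 1.96 & 1.55\\
293 & 5.8(2.0) & $5.02^{+1.92}_{-2.24}$ & 2.17 & 2.55 & 1.85\\
\hline
\end{tabular}
\caption{Conversion of the lQCD results of Refs.~\cite{HotQCD1,HotQCD2} into $\Ds$
for a representative charm mass $M=1.5$\,GeV, using central values. The last
column contains only the part of the mass correction that has been measured.}
\label{tab_lat}
\end{table}

Table~\ref{tab_lat} shows the effect on the published data. Removing the kinematic
factor and halving the magnetic term lowers $\Ds$ by 18--27\% and moves it below
the static value. The uncertainty of $\kappa_E$ is of similar size, but it affects
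all three columns in the same direction.

The last column is not a prediction, because there is no reason for $\kappa_R$ to
be small. It is negative in both Eqs.~(\ref{gas}) and (\ref{kRpert}). A value
$\kappa_R\simeq-1.5\,\kappa_E$ would restore the results of Eq.~(\ref{old3}), and
Eq.~(\ref{gas}) exceeds this magnitude for constituents with $m\gtrsim3T$. The
sign of the mass dependence of $\Ds$ near $T_{\rm pc}$ is thus not yet determined
by lQCD. Quasiparticle and $T$-matrix calculations contain the recoil, which may
explain why they show a stronger mass dependence than Ref.~\cite{HotQCD2}. Note
also that $G_B$ has an anomalous dimension~\cite{Laine}. Only the sum
$\kappa_B+\kappa_R$ is physical, so both must be evaluated in the same scheme. We
have not worked out the lattice renormalization of $G_R$.

At weak coupling the sign is settled. For $N_c=N_f=3$, Eq.~(\ref{mainLO}) becomes
\begin{equation}
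\frac{2T^2}{\Ds}=\frac{g^2C_Fm_D^2T}{6\pi}\Big\{\ln\frac T{m_D}+0.277
+\frac TM\Big[\ln\frac T{m_D}+\frac14\ln\frac MT+0.850\Big]\Big\}\ .
\end{equation}
The correction is positive, so a quark of finite mass diffuses more slowly than
an infinitely heavy one. At realistic couplings the $O(g)$ corrections to
$\kappa_E$ are large~\cite{CM}, and this formula serves as a high-temperature
benchmark.

\subsection{Transport Models}
\label{ssec_mod}

For a model that obeys detailed balance, Eq.~(\ref{CE}) replaces
Eq.~(\ref{old1}) by $\Ds\simeq3T^2/\av{A(p)p^2}$. This needs no input beyond the
friction coefficient that the model already provides. If
$A(p)=A(0)(1-\alpha p^2/M^2+\dots)$, the moments $\av{p^2}\simeq3MT(1+5T/2M)$ and
$\av{p^4}\simeq15M^2T^2$ give
\begin{equation}
\Ds=\frac{T}{MA(0)}\Big[1-\frac52(1-2\alpha)\frac TM+\dots\Big]\ .
\end{equation}
Equation~(\ref{old1}) is thus accurate at first order only for $\alpha=1/2$, that
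is, if $A(p)$ falls like $1/E_p$ at small momentum. At $T/M=0.1$ the correction is
$-25\%$ for a flat friction coefficient and $+25\%$ for one that falls like
$1/E_p^2$. The range $1.5<2\pi T\Ds<4.5$ of Ref.~\cite{HHR} combines models whose
friction coefficients have different shapes. Each should be converted separately
before it is compared with lQCD.

\section{Summary and outlook}
\label{sec_sum}

We have derived the first mass correction to the HQ diffusion coefficient. The
$1/M$ term of the Euclidean force correlator can be written, to all orders in the
coupling, as a set of insertions on a static Polyakov loop. The secular terms
omitted so far cancel half of the chromomagnetic contribution, by the Bianchi
identity, and add a recoil correlator. The connected part of the result is the
memory function of the HQ momentum. If no other variable is slow, it determines
$\Ds$ through Eq.~(\ref{main}), with no further kinematic factor. At weak coupling
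we have obtained the correction in closed form, Eq.~(\ref{mainLO}), including the
term $(T/M)\ln(M/T)$ and the constants.

The missing input is the nonperturbative value of $\kappa_R$. The first term of
Eq.~(\ref{GR}) is a two-point function, and it is the whole answer in an Abelian
Gaussian medium, so it is a natural starting point for a lattice study. A
measurement of the full correlator would turn the static lattice result into a
charm-quark diffusion coefficient accurate to first order in $T/M$.

\end{document}
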